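\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\oX}{\overline{X}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\begin{document}
\title{Uniqueness and attraction of fixed points for multi-server queues in tandem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an infinite series of identical first-come-first-served queues with $k$
servers each. The service law has bounded support and a density, and is otherwise
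arbitrary. We prove that the queue has at most one ergodic fixed point at each
subcritical rate. For every subcritical ergodic input, the departure process from the
$n$th queue converges in law: to the fixed point with the same rate if there is one,
and to a mixture of the two neighbouring fixed points if not.
\end{abstract}

\section{Introduction}
A stable queue turns a stationary stream of arrivals into a stationary stream of
departures with the same rate. By Burke's theorem \cite{bur}, exponential servers leave
the law of a Poisson stream unchanged. For other service laws, one would like to know
which streams are fixed, and whether a long series of identical queues drives every
input to one of them (see \cite{kps} for early work on such transformations). We treat
these questions for queues with several servers.

\medskip
The $\cdot/GI/k$ queue has $k$ identical servers and an infinite waiting room. Customers
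enter service in order of arrival, and their service times are i.i.d.\ and independent
of the arrivals. A \emph{fixed point} is a stationary law of the interarrival sequence
which is also the law of the resulting interdeparture sequence. Apart from a few
solvable cases, no formula for a fixed point is known.

\medskip
For a single server the theory is well developed. Convergence to the Poisson process
along a series of $\cdot/M/1$ queues was proved in \cite{mp95}. For $\cdot/GI/1$ queues,
under conditions on the service law, uniqueness of the fixed point at a given rate was
obtained in \cite{cha}, existence for an unbounded set of mean spacings in \cite{mp03},
and attraction in \cite{pra}. These fixed points are the starting point of the
construction of Busemann functions for last-passage percolation in \cite{grs}. For
$k=\infty$, customers move independently and the limit is Poisson \cite{pmb}. In the
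range $2\le k<\infty$, it was shown in \cite{ana} that the Poisson process is the only
ergodic fixed point of the $\cdot/M/k$ queue. We know of no uniqueness or convergence
theorem in this range for non-exponential services. The obstacle is overtaking. The
single-server proofs rest on the fact that the queue does not increase the mean distance
between two coupled interarrival sequences, and this fails once customers can leave out
of order.

\medskip
In this paper, we prove uniqueness and attraction for every $k$ and every service law
with bounded support and a density. No regularity of the density is needed, and the load
may be anywhere below capacity. We also show that the departure processes converge
whether or not a fixed point exists at the input rate, and we identify the limit. Two
estimates take the place of the missing contraction. The first says that a queue cannot
create oscillations of the time lag between two coupled streams which exceed twice the
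maximal service time. The second says that a long tandem forgets a bounded lag \emph{in
law}.

\medskip
Section \ref{sec:results} defines the model and states the theorem. Section
\ref{sec:discussion} gives examples and describes the limits of the result. The proof
occupies Section \ref{sec:proof}, except for two lemmas on a single queue, which are
established in Appendices \ref{app:basic} and \ref{app:cont}.

\section{Notation and results}\label{sec:results}
We write $a\vee b=\max(a,b)$, $a\wedge b=\min(a,b)$ and $a^+=a\vee0$. Intervals of
indices are understood in $\Z$. The space $[0,\infty)^{\Z}$ carries the product topology,
convergence of probability measures on it is weak convergence, and $\mu[f]$ is the
integral of $f$ under $\mu$. The words \emph{stationary} and \emph{ergodic} refer to the
shift of the index.

We fix the number $k\ge1$ of servers and the service law $F$.

\begin{assumption}\label{ass}
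The law $F$ is absolutely continuous and has bounded support.
\end{assumption}

We choose the unit of time so that $F([0,1])=1$. We let $m$ be the mean of $F$ and set
$\alpha_c:=m/k$. This is the mean spacing of departures when all servers are always busy.

\subsection{The queue and its fixed points}
Let $A=(A_i)_{i\in\Z}$ be a nondecreasing sequence of arrival times, and let
$S=(S_i)_{i\in\Z}$ be service times in $[0,1]$. Customer $i$ begins service at time $B_i$
and completes it at time $C_i$. Following \cite{kw}, let $V_i(1)\ge\dots\ge V_i(k)$ be
the $k$ largest terms of $(C_j)_{j\le i}$. The queue is described by
\begin{equation}\label{queue}
B_i=A_i\vee D_{i-1},\qquad C_i=B_i+S_i,\qquad D_i=V_i(k).
\end{equation}
Thus $D_{i-1}$ is the time from which a server is available for customer $i$. The list
$V_i$ is obtained from $V_{i-1}$ by removing $D_{i-1}$ and inserting $C_i$, so $D$
enumerates the departure times in increasing order.

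We call $A$ \emph{truncated} at $i_0$ if $A_i=-\infty$ for $i\le i_0$ (these customers
are absent) and $A_i\in\R$ for $i>i_0$. We then set $B_i=C_i=D_i=-\infty$ for $i\le i_0$
and solve \eqref{queue} recursively. The output $D$ is truncated at $i_0+k-1$.

For a real sequence $A$, let $A^{[l]}$ be its truncation at $-l$. The solution with input
$A^{[l]}$ is nondecreasing in $l$. As in \cite{loy}, we define $(B,C,D)$ as its limit,
and we write $D=\cQ(A,S)$. We call $A$ \emph{subcritical} if $A_i/i$ has a limit in
$(\alpha_c,\infty)$ as $i\to-\infty$. The following lemma, proved in Appendix
\ref{app:basic}, compares the queue with a single server of speed $k$, described by
\[
Z_i:=\sup_{j\le i}\Big\{A_j+\frac1k\sum_{l=j+1}^iS_l\Big\}.
\]

\begin{lemma}\label{lem:basic}
Suppose that $A$ is truncated, or that $A$ is subcritical and
$L^{-1}\sum_{l=1}^LS_{-l}\to m$. Then $B$ and $D$ are nondecreasing, and for all
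customers $j\le i$ that are present,
\begin{gather}
B_{i-p+1}\le V_i(p)\le B_{i-p+1}+1,\qquad 1\le p\le k,\label{order}\\
\sum_{l=j}^iS_l\le k(B_i-B_j+1),\label{work}\\
|B_i-Z_i|\le1.\label{single}
\end{gather}
In the subcritical case, $B,C,D$ are finite and solve \eqref{queue}, and $B_i/i$ and
$D_i/i$ have the same limit as $A_i/i$ when $i\to-\infty$.
\end{lemma}

The spacings of $A$ are $X_i:=A_i-A_{i-1}$, and we set $\oX_L:=L^{-1}(X_1+\dots+X_L)$.
If $X$ is stationary with finite mean, then $\oX_L$ converges a.s.\ and in $L^1$ to a
random variable $\oX$, which is also the limit of $A_i/i$ as $i\to-\infty$. Let $\cS$ be
the set of stationary laws on $[0,\infty)^\Z$ with finite mean under which
$\oX>\alpha_c$ a.s. For $\alpha>\alpha_c$, let $\cS_\alpha$ be the set of those under
which $\oX=\alpha$ a.s. It contains every ergodic law with mean spacing $\alpha$.

If $X$ has law $\mu\in\cS$ and $S$ is an independent i.i.d.\ sequence with law $F$, we
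denote by $\mu T$ the law of the spacings of $\cQ(A,S)$. By Lemma \ref{lem:basic}, the
queue preserves $\oX$ almost surely, so $T$ maps $\cS$ and each $\cS_\alpha$ into
themselves. It preserves ergodicity, since the product of an ergodic and an i.i.d.\
sequence is ergodic. The departures from the $n$th queue of a tandem with input $\mu$
have spacings with law $\mu T^n$. A \emph{fixed point} is a law $\nu\in\cS$ with
$\nu T=\nu$, and we set
\[
\cR:=\{\alpha>\alpha_c:\ \cS_\alpha\mbox{ contains a fixed point}\}.
\]

\subsection{The convergence theorem}
\begin{theorem}\label{th:main}
Let $k\ge1$ and let $F$ satisfy Assumption \ref{ass}.
\begin{itemize}
\item[(i)] For $\alpha\in\cR$, the set $\cS_\alpha$ contains exactly one fixed point
$\nu_\alpha$. It is ergodic, and
\[
\lim_{n\to\infty}\mu T^n=\nu_\alpha\qquad\mbox{for every }\mu\in\cS_\alpha.
\]
\item[(ii)] The set $\cR$ is closed in $(\alpha_c,\infty)$, with $\inf\cR=\alpha_c$ and
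$\sup\cR=\infty$. The map $\alpha\mapsto\nu_\alpha$ is continuous on $\cR$, and every
fixed point is a mixture of the laws $\nu_\alpha$.
\item[(iii)] Let $\alpha\in(\alpha_c,\infty)\setminus\cR$, and let
$\alpha_-<\alpha<\alpha_+$ be the nearest points of $\cR$ on either side. For every
$\mu\in\cS_\alpha$,
\[
\lim_{n\to\infty}\mu T^n=\frac{\alpha_+-\alpha}{\alpha_+-\alpha_-}\,\nu_{\alpha_-}
+\frac{\alpha-\alpha_-}{\alpha_+-\alpha_-}\,\nu_{\alpha_+}.
\]
\end{itemize}
\end{theorem}

In particular, for every subcritical ergodic input the departure processes converge, and
the limit depends on the input only through its rate.

\medskip\noindent
\emph{Remarks on the proof.} Feed two streams through the same services, and consider the
lag between their $i$th departures. If the rates agree, the initial lag is the sum of a
bounded sequence and of a sequence with small variation per customer. We treat the two
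parts separately.

For the second part we follow interfaces. In nearest-neighbour attractive particle
systems, the number of sign changes between two coupled configurations cannot increase
\cite{lig}. In \cite{bmrs}, these sign changes are tracked simultaneously against an
ordered family of reference processes. Here the ordered family consists of the time
translates of one stream. Overtaking does create sign changes, but we show that it
creates no crossing of a band of width $2$. A lag with small variation therefore stays,
at every station, within a band of width about $2$ over long stretches of customers.

Both parts are thus reduced to bounded lags. We do not prove that these disappear when
the services are shared. Instead, we lengthen the services of the earlier stream wherever
it is ahead, by an amount of order $1/(r\log r)$ at distance $r$ from the point of
observation. The total delay along any chain of dependence diverges, while the relative
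entropy of the change is small. Perturbations with such a profile are classical in
Mermin--Wagner theory \cite{pfi} and in lower bounds on planar fluctuations \cite{chat}.
Related entropy estimates for one-dimensional dynamics appear in \cite{rv}, and steering
one copy of a process towards another is the method of asymptotic coupling \cite{hms}.

\section{Discussion and examples}\label{sec:discussion}
\subsection{The effect of overtaking}
When $k=1$, two streams served with the same service times have ordered output spacings
if their input spacings are ordered, and the total variation of their lag does not
increase. Both properties fail for two servers.

\begin{example}\label{ex:overtake}
Let $k=2$ and $0<\eps<0.7$. Take four customers with service times $0.1$, $0.9$, $0.1$,
$0.1$. The arrival times and the ordered departure times in two systems are
\begin{align*}
(0,\ 2,\ 2.1,\ 4)&\longmapsto(0.1,\ 2.2,\ 2.9,\ 4.1),\\
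(0,\ 2,\ 2.1+\eps,\ 4+\eps)&\longmapsto(0.1,\ 2.2+\eps,\ 2.9,\ 4.1+\eps).
\end{align*}
The lag $(0,0,\eps,\eps)$ becomes $(0,\eps,0,\eps)$. It is no longer monotone, and its
total variation has tripled.
\end{example}

The Poisson process cannot serve as a reference either. If $F$ is uniform on $[1/2,1]$,
for instance, at most $k$ customers leave during a time interval shorter than $1/2$, so
none of the laws $\nu_\alpha$ is Poisson.

\subsection{The assumption on the service law}
Some condition on $F$ is necessary, as the next example shows.

\begin{example}
Let $F=\delta_1$. If $A_{i+k}-A_i\ge1$ for all $i$, nobody waits, and the output is a
translate of the input. There are thus infinitely many ergodic fixed points at every
subcritical rate.
\end{example}

The density is used mainly to make small changes in the service times at a quadratic cost
in entropy. Boundedness is essential to Lemma \ref{lem:interface}, since a customer with
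a long service can carry its lag past many others. Our proof does not cover unbounded
laws or laws with a singular part. We also leave open whether $\cR=(\alpha_c,\infty)$,
which was conjectured for $k=1$ in \cite{mp03}. If it holds, case (iii) of Theorem
\ref{th:main} does not occur.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}
Subsection \ref{sub:prelim} sets up the coupling. In Subsection \ref{sub:reduction} we
state the two main estimates and deduce part (i) from them. They are proved in
Subsections \ref{sub:interface} and \ref{sub:bounded}. Parts (ii) and (iii) are proved in
Subsection \ref{sub:set}.

\subsection{Preliminary material}\label{sub:prelim}
Let $(S^t_i)_{t\ge1,\,i\in\Z}$ be i.i.d.\ with law $F$ and independent of all inputs. The
tandem with input $A$ is defined by $A^0=A$ and $A^t=\cQ(A^{t-1},S^t)$, and $X^t$ denotes
the spacings of $A^t$. Primes refer to a second input, served with the same service times
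unless stated otherwise.

The solution of \eqref{queue} is nondecreasing in $A$ and in $S$, and adding a constant
to $A$ adds it to $B$, $C$ and $D$. Consequently
\begin{equation}\label{supnorm}
\sup_i|A'^{\,t}_i-A^t_i|\le\sup_i|A'_i-A_i|.
\end{equation}
Moreover, if a sequence of inputs increases to $A$, the outputs increase to $\cQ(A,S)$.
Indeed, this holds after truncation at $-l$ by continuity of the recursion, and two
increasing limits can be exchanged. By induction, the output of station $t$ for the input
$A^{[l]}$ increases to $A^t$ as $l\to\infty$.

The next lemma traces a difference between departure times back to a single customer.

\begin{lemma}\label{lem:trace}
Consider two queues as in Lemma \ref{lem:basic}, with services $S$ and $S'$. If $D_i$ and
$D'_i$ are finite, there is $j\le i$ such that
\begin{equation}\label{trace}
C_j\le D_i,\qquad C'_j\ge D'_i,\qquad\sum_{l=j}^iS'_l\le3k.
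\end{equation}
\end{lemma}

\begin{proof}
At least $k$ indices $j\le i$ satisfy $C'_j\ge D'_i$, and at most $k-1$ satisfy
$C_j>D_i$. This gives an index with the first two properties. The third is clear if
$j>i-k+1$. Otherwise \eqref{order} gives $B'_{i-k+1}\le D'_i\le C'_j\le B'_j+1$. By
\eqref{work}, the services with indices in $[j,i-k+1]$ then add up to at most $2k$, and
the remaining ones add up to at most $k-1$.
\end{proof}

We shall also use the following fact, proved in Appendix \ref{app:cont}.

\begin{lemma}\label{lem:cont}
If $\mu_j\to\mu$, where $\mu_j$ and $\mu$ belong to $\cS$, then $\mu_jT\to\mu T$.
\end{lemma}

\subsection{Reduction to two estimates}\label{sub:reduction}
The first estimate bounds the growth of the lag, uniformly in the number of stations.

\begin{proposition}\label{prop:stable}
Let $(X,X')$ be jointly stationary with marginal laws in $\cS$. For all $n\ge0$ and
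$L\ge1$,
\[
\Exp\Big[\Big(\sum_{i=1}^L(X'^{\,n}_i-X^n_i)-2\Big)^+\Big]
\le L\,\Exp\big[(X'_1-X_1)^+\big].
\]
\end{proposition}

A \emph{test function} is a bounded Lipschitz function of $(X_1,\dots,X_\ell)$ for some
$\ell$. Test functions determine the convergence of stationary laws.

\begin{proposition}\label{prop:forget}
For every test function $f$ and every $M>0$, there is a sequence $\omega_n(f,M)\to0$ such
that
\[
\big|\Exp f(X^n)-\Exp f(X'^{\,n})\big|\le\omega_n(f,M)
\]
for all deterministic subcritical inputs $A,A'$ with $\sup_i|A'_i-A_i|\le M$.
\end{proposition}

To apply these estimates to two given inputs, we place a third one between them.

\begin{lemma}\label{lem:split}
Let $\mu\in\cS_\beta$, $\mu'\in\cS_\alpha$ and $\eps>0$. There are a constant $M$ and a
stationary triple $(X,X',X'')$ such that $X$ has law $\mu$, $X'$ has law $\mu'$, the law
of $X''$ is in $\cS_\alpha$, and
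\[
\Exp\Big|X''_1-\frac\alpha\beta X_1\Big|\le\eps,\qquad
\sup_i|A''_i-A'_i|\le M\quad\mbox{a.s.}
\]
for suitable sequences $A',A''$ with spacings $X',X''$.
\end{lemma}

\begin{proof}
Take $X$ and $X'$ independent, and cut $\Z$ into blocks of length $L$ with an independent
uniform offset. Let $\sigma$ and $\sigma'$ be the sums of $X$ and $X'$ over a block. If
$\sigma>0$ and $\sigma'\le2\alpha L$, set $X''=(\sigma'/\sigma)X$ on this block. Otherwise
set $X''=X'$ there. Since $X''$ and $X'$ have the same block sums, we may take $A''=A'$ at
the ends of the blocks, and then $|A''-A'|\le2\alpha L$ everywhere.

The sum of $|X''_i-(\alpha/\beta)X_i|$ over a block equals $|\sigma'-(\alpha/\beta)\sigma|$
in the first case, and is at most $\sigma'+(\alpha/\beta)\sigma$ in the second. As
$L\to\infty$, we have $\sigma/L\to\beta$ and $\sigma'/L\to\alpha$ in $L^1$. The
expectation of this sum is therefore $o(L)$, and it suffices to take $L$ large.
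\end{proof}

\begin{corollary}\label{cor:memory}
Let $\mu,\mu'\in\cS_\alpha$, and suppose that all limit points of $(\mu T^n)_n$ belong to
$\cS$. Then $\mu T^n[f]-\mu'T^n[f]\to0$ for every test function $f$.
\end{corollary}

\begin{proof}
Suppose that $|\mu T^n[f]-\mu'T^n[f]|\ge2\delta>0$ for infinitely many $n$. Apply Lemma
\ref{lem:split} with $\beta=\alpha$ and $\eps=1/j$, and let $\mu_j$ be the law of $X''$.
By Proposition \ref{prop:forget}, applied conditionally on the inputs,
$\mu_jT^n[f]-\mu'T^n[f]\to0$ as $n\to\infty$. Hence there is $n_j\ge j$ with
\begin{equation}\label{apart}
\big|\mu T^{n_j}[f]-\mu_jT^{n_j}[f]\big|\ge\delta.
\end{equation}

Fix $n$ such that $\omega_n(f,2)<\delta$, and pass the $j$th pair $(X,X'')$ through
$n_j-n$ stations. All the resulting spacings have mean $\alpha$, so along a subsequence
the pairs converge in law to a stationary pair $(Y,Y')$. Proposition \ref{prop:stable},
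used in both directions, and Fatou's lemma give
\[
\Exp\Big[\Big(\Big|\sum_{i=1}^L(Y'_i-Y_i)\Big|-2\Big)^+\Big]=0\qquad\mbox{for all }L.
\]
By stationarity, the arrival sequences with spacings $Y$ and $Y'$ that vanish at index $0$
differ by at most $2$ everywhere. The law $\nu$ of $Y$ is in $\cS$ by hypothesis, and so
the law $\nu'$ of $Y'$ is in $\cS$ too. Proposition \ref{prop:forget} yields
$|\nu T^n[f]-\nu'T^n[f]|<\delta$. But $T^n$ is continuous on $\cS$ by Lemma
\ref{lem:cont}, so passing to the limit in \eqref{apart} gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
Let $\nu\in\cS_\alpha$ be a fixed point. Corollary \ref{cor:memory}, with $\nu$ as the
first law, shows that $\mu T^n\to\nu$ for every $\mu\in\cS_\alpha$. In particular $\nu$
is the only fixed point in $\cS_\alpha$.

Let $\nu=\int\mu\,\pi(d\mu)$ be its ergodic decomposition. Then $\pi$ is carried by
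$\cS_\alpha$, and $\nu=\int\mu T^n\,\pi(d\mu)$ is again a decomposition into ergodic laws.
By uniqueness of this decomposition, $\pi$ is invariant under $\mu\mapsto\mu T^n$. Since
$\mu T^n\to\nu$ for $\pi$-almost every $\mu$, we get $\pi=\delta_\nu$. Thus $\nu$ is
ergodic.
\end{proof}

\subsection{Interfaces: proof of Proposition \ref{prop:stable}}\label{sub:interface}
Consider one station, with two inputs truncated at the same index and common services.
Wherever the terms are finite, set
\[
u_i:=A'_i-A_i,\qquad b_i:=B'_i-B_i=C'_i-C_i,\qquad v_i:=D'_i-D_i.
\]
The next lemma joins each high value of $v$ to a high value of $u$ by an interval on which
$b$ is almost as high.

\begin{lemma}\label{lem:interface}
Let $c\in\R$. If $v_i>c+1$, there is an interval on which $b>c$, and which contains both
$i-k+1$ and an index $j\le i$ with $u_j>c+1$. If $v_i<c-1$, the same holds with $b<c$ and
$u_j<c-1$.
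\end{lemma}

\begin{proof}
The second statement follows from the first by exchanging the inputs. We prove the first
by induction on $i$. Let $j$ be given by Lemma \ref{lem:trace}, so that $b_j\ge v_i>c+1$.
For $l$ between $j$ and $i-k+1$, endpoints included, \eqref{order} and \eqref{trace} give
\[
B_l\le B_j\vee B_{i-k+1}\le D_i,\qquad B'_l\ge B'_j\wedge B'_{i-k+1}\ge D'_i-1.
\]
Hence $b_l\ge v_i-1>c$ on this interval. If $B'_j=A'_j$, then $u_j\ge b_j>c+1$ and we are
done.

Otherwise $B'_j=D'_{j-1}$. Then $v_{j-1}$ is defined, and $v_{j-1}\ge b_j>c+1$ because
$D_{j-1}\le B_j$. For $l\in[j-k,j]$, we have $B_l\le B_j$ and, by \eqref{order},
\[
B'_l\ge B'_{j-k}\ge D'_{j-1}-1=B'_j-1.
\]
So $b>c$ on $[j-k,j]$ as well. The induction hypothesis for $j-1$ provides a third
interval on which $b>c$, containing $j-k$ and an index smaller than $j$ at which $u>c+1$.
The union of the three intervals has the required properties.
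\end{proof}

For a sequence $u$, let $N_c(u,I)$ be the number of its upcrossings of $[c-1,c+1]$ up to
index $I$. This is the largest $N$ for which there are indices
$i_1<i_2<\dots<i_{2N}\le I$ with $u_{i_p}<c-1$ for odd $p$ and $u_{i_p}>c+1$ for even $p$.

\begin{corollary}\label{cor:cross}
For all $c$ and $I$, we have $N_c(v,I)\le N_c(u,I)$.
\end{corollary}

\begin{proof}
Take such indices for $v$, and let $j_p\le i_p$ be given by Lemma \ref{lem:interface}. The
intervals attached to $i_p$ and $i_{p+1}$ are disjoint, since $b-c$ has opposite signs on
them. They contain $i_p-k+1$ and $i_{p+1}-k+1$ respectively, so the first lies to the left
of the second. Hence $j_p<j_{p+1}$, and the indices $j_p$ give $N$ upcrossings for $u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
Truncate both inputs at $0$, and let $u^t_i$ be the lag after $t$ stations, defined for
$i>t(k-1)$. Fix $p_0$ with $p_0L>n(k-1)$. For $q>p_0$, applying Corollary \ref{cor:cross}
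at each station gives
\begin{align*}
\sum_{p=p_0}^{q-1}\big(u^n_{(p+1)L}-u^n_{pL}-2\big)^+
&=\int_\R\sum_{p=p_0}^{q-1}\mathbf 1\{u^n_{pL}<c-1,\ u^n_{(p+1)L}>c+1\}\,dc\\
&\le\int_\R N_c(u^n,qL)\,dc\le\int_\R N_c(u^0,qL)\,dc\\
&\le\sum_{i=2}^{qL}(X'_i-X_i)^+.
\end{align*}
For the last inequality, note that each upcrossing contains a step with
$u^0_{i-1}\le c<u^0_i$.

By stationarity, the $p$th term on the left has the law of the variable in the statement,
computed for the inputs truncated at $-pL$. As $p\to\infty$, that variable converges a.s.\
to its untruncated version. Take expectations, divide by $q$, and conclude by Fatou's
lemma.
\end{proof}

\subsection{Bounded lags: proof of Proposition \ref{prop:forget}}\label{sub:bounded}
Adding $M$ to $A'$ changes no spacing, so we may assume $0\le A'-A\le2M$. Let $f$ depend
on $X_1,\dots,X_\ell$, and fix $\eta\in(0,1)$. The constants chosen below do not depend on
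$A$, $A'$ or $n$.

\medskip\noindent
\emph{Step one: Gaussian coordinates.} As in \cite{dep}, we perturb a variable with a
density by writing it as a monotone function of a Gaussian variable. Partition $[0,1]$
into finitely many intervals of length at most $\eta$. Let $J$ be one of them, chosen with
probability equal to its mass under $F$, and let $F_J$ be the distribution function of $F$
conditioned on $J$. Let $\xi$ be an independent standard Gaussian variable, with
distribution function $\Phi$, and set $G(J,y):=F_J^{-1}(\Phi(y))$. Then $S=G(J,\xi)$ has
law $F$. We claim that there is a random variable $\gamma=\gamma(J,\xi)$, a.s.\ positive,
such that
\begin{equation}\label{mobility}
\gamma\,\eps\le G(J,\xi+\eps)-G(J,\xi)\le\eta\qquad\mbox{for all }\eps\in[0,1].
\end{equation}

The upper bound holds because both values lie in the closure of $J$. For the lower bound,
$F_J$ is differentiable almost everywhere, and hence a.s.\ at $S$. So
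$\Lambda:=\sup_{h>0}(F_J(S+h)-F_J(S))/h$ is a.s.\ finite. Since $F_J(G(J,y))=\Phi(y)$,
\[
\eps\min_{[\xi,\xi+1]}\Phi'\le\Phi(\xi+\eps)-\Phi(\xi)
\le\Lambda\,\big(G(J,\xi+\eps)-G(J,\xi)\big),
\]
which proves the claim.

A \emph{cell} is a pair $z=(t,i)$ with $1\le t\le n$ and $i\le\ell$. Its \emph{depth} is
$|z|:=(n-t)+(\ell-i)$. We write $S_z,B_z,C_z,D_z$ for the quantities with index $i$ at
station $t$, so that $D_{(t,i)}=A^t_i$. We realize the services as $S_z=G(J_z,\xi_z)$ with
i.i.d.\ pairs $(J_z,\xi_z)$, and set $\gamma_z:=\gamma(J_z,\xi_z)$. Let $\Delta$ be the set
of cells of depth at most $n-2$. For $z=(t,i)\in\Delta$ we have $t\ge2$ and
\begin{equation}\label{parents}
B_z=D_{(t-1,i)}\vee D_{(t,i-1)}.
\end{equation}
The time $B_z$ depends only on the input and on the services at cells deeper than $z$.

\medskip\noindent
\emph{Step two: slowing down the earlier stream.} Set
\[
\eps_r:=\frac{\eta}{(r+3)\log(r+3)},\qquad r\ge0.
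\]
We define a third tandem, denoted by a tilde. It has input $A$ and services
$\widetilde S_z:=G(J_z,\xi_z+\theta_z)$, where
\[
\theta_z:=\eps_{|z|}\,\mathbf 1\{z\in\Delta,\ B'_z-\widetilde B_z>\eta\}.
\]
This is a recursive definition, in which the finitely many cells of $\Delta$ are taken in
order of decreasing depth.

Condition on all the $J_z$, and on the $\xi_z$ with $z\notin\Delta$. In the order just
chosen, $\theta_z$ is a function of the preceding coordinates of $\xi$, hence also of the
preceding coordinates of $\xi+\theta$. Given these, $\xi_z+\theta_z$ is Gaussian with mean
$\theta_z$ and variance $1$. There are at most $r+1$ cells of depth $r$. By the chain
rule, the relative entropy of the law of $\xi+\theta$ with respect to that of $\xi$ is at
most
\[
\frac12\sum_{r\ge0}(r+1)\eps_r^2\le\frac{\eta^2}2\sum_{r\ge3}\frac1{r\log^2r}\le\eta^2.
\]
Pinsker's inequality then gives
\begin{equation}\label{pinsker}
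\big|\Exp f(\widetilde X^n)-\Exp f(X^n)\big|\le2\eta\|f\|_\infty.
\end{equation}

We also have, for every cell $z$,
\begin{equation}\label{between}
0\le C'_z-\widetilde C_z\le2M.
\end{equation}
The upper bound follows from monotonicity, as $\widetilde S\ge S$ and $A\ge A'-2M$. So
does the lower bound for $z\notin\Delta$, where no modified service is involved. In
$\Delta$ we argue by induction. If the lower bound holds at all deeper cells, then
$\widetilde B_z\le B'_z$, and \eqref{mobility} shows that
\[
\widetilde S_z-S_z\le\eta\,\mathbf 1\{B'_z-\widetilde B_z>\eta\}\le B'_z-\widetilde B_z.
\]
This proves \eqref{between}. In particular $v_z:=D'_z-\widetilde D_z$ is nonnegative.

\medskip\noindent
\emph{Step three: tracing back a surviving lag.} A \emph{path} is a sequence of cells
which starts at $(n,\ell)$, and in which each step lowers one coordinate by $1$. Suppose
that $v_{(n,i_0)}>\eta$ for some $i_0\in[0,\ell]$. We construct a path with some marked
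cells. First move from $(n,\ell)$ to $(n,i_0)$.

Assume the path has reached a cell $y=(t,i)$ with $v_y>\eta$. Apply Lemma
\ref{lem:trace} to the tilde and primed queues at station $t$. It gives a cell $z=(t,j)$
with $j\le i$ such that
\[
C'_z-\widetilde C_z\ge v_y,\qquad\sum_{l=j}^iS_{(t,l)}\le3k.
\]
Move from $y$ to $z$, and mark $z$. If $z\notin\Delta$, stop. If $z\in\Delta$, then
\[
B'_z-\widetilde B_z=(C'_z-\widetilde C_z)+(\widetilde S_z-S_z)>\eta.
\]
Thus $\theta_z=\eps_{|z|}$, and \eqref{mobility} gives
$B'_z-\widetilde B_z\ge v_y+\gamma_z\eps_{|z|}$. By \eqref{parents}, one of the two cells
$y'\in\{(t-1,j),(t,j-1)\}$ satisfies
\[
v_{y'}\ge v_y+\gamma_z\eps_{|z|}.
\]
Move to $y'$ and repeat.

The depth increases at each repetition, so the construction stops. Applying
\eqref{between} at the last marked cell, we obtain
\begin{equation}\label{budget}
\sum_{z\in\Delta,\ z\ {\rm marked}}\gamma_z\eps_{|z|}\le2M.
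\end{equation}
Apart from at most $\ell$ initial cells, the path consists of segments which end at a
marked cell and carry a total service of at most $3k$ each.

\medskip\noindent
\emph{Step four: such a path is unlikely.} Choose $s_0>0$ with $\Prob(S<s_0)\le8^{-2}$,
and set $\kappa:=s_0/(24k)$. Then choose $\gamma_0>0$ with
$\Prob(\gamma<\gamma_0)\le8^{-1/\kappa}$. Finally, choose $r_0\ge1$ such that
$2^{2-r_0}\le\eta$ and $2\kappa r_0\ge\ell+1$.

Let $E$ be the event that, for all $r\in[r_0,n-1]$, every path with $r$ cells has at most
$r/2$ cells with $S_z<s_0$, and at most $\kappa r$ cells with $\gamma_z<\gamma_0$. There
are at most $2^r$ such paths, and each has $2^r$ subsets of cells. Hence
\[
\Prob(E^c)\le\sum_{r\ge r_0}2\cdot4^r\,8^{-r}\le\eta.
\]

Suppose that $E$ occurs and that the path of step three exists. For $r\in[r_0,n-1]$, its
first $r$ cells lie in $\Delta$ and carry a total service of at least $s_0r/2$. If $N$ of
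them are marked, this total is at most $\ell+3k(N+1)$. Therefore
$N\ge4\kappa r-\ell-1\ge2\kappa r$. It follows that at least $\kappa r$ marked cells have
$|z|<r$ and $\gamma_z\ge\gamma_0$. Since
$\eps_{|z|}\ge\sum_{r=|z|+1}^{n-1}(\eps_{r-1}-\eps_r)$, the sum in \eqref{budget} is at
least
\[
\gamma_0\kappa\sum_{r=r_0}^{n-1}r(\eps_{r-1}-\eps_r).
\]
Now $r(\eps_{r-1}-\eps_r)\sim\eta/(r\log r)$, which is not summable. So this lower bound
exceeds $2M$ for all $n\ge n_0$, where $n_0$ depends only on $F,k,\ell,\eta$ and $M$. This
contradicts \eqref{budget}.

For $n\ge n_0$ we thus have $0\le A'^{\,n}_i-\widetilde A^n_i\le\eta$ for all
$i\in[0,\ell]$ on the event $E$. Together with \eqref{pinsker}, this gives
\[
\big|\Exp f(X^n)-\Exp f(X'^{\,n})\big|\le\big(4\|f\|_\infty+{\rm Lip}(f)\big)\eta,
\]
where the Lipschitz constant refers to the maximum norm. As $\eta$ is arbitrary,
Proposition \ref{prop:forget} follows.\qed

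\subsection{The set of fixed points: proofs of (ii) and (iii)}\label{sub:set}
We first show that the local mean spacing cannot cross a value in $\cR$.

\begin{lemma}\label{lem:barrier}
Let $\mu\in\cS_\alpha$ and $\beta\in\cR$. Then
\begin{align}
\lim_{L\to\infty}\sup_n\mu T^n\big[(\beta-\oX_L)^+\big]&=0\qquad\mbox{if }\beta\le\alpha,
\label{below}\\
\lim_{L\to\infty}\sup_n\mu T^n\big[(\oX_L-\beta)^+\big]&=0\qquad\mbox{if }\beta\ge\alpha.
\label{above}
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:split} with $X$ of law $\nu_\beta$ and $X'$ of law $\mu$. If
$\beta\le\alpha$, then $\Exp(X_1-X''_1)^+\le\eps$. Use Proposition \ref{prop:stable} to
compare $X^n$ with $X''^{\,n}$, and \eqref{supnorm} to compare $X''^{\,n}$ with
$X'^{\,n}$. Since $X^n$ has law $\nu_\beta$, we get
\[
\mu T^n\big[(\beta-\oX_L)^+\big]\le\nu_\beta\big[|\oX_L-\beta|\big]+\eps+\frac{2+2M}L.
\]
Letting $L\to\infty$ and then $\eps\to0$ gives \eqref{below}. If $\beta\ge\alpha$, then
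$\Exp(X''_1-X_1)^+\le\eps$, and the same argument gives \eqref{above}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
\emph{Mixtures.} Let $\nu$ be a fixed point. The queue preserves $\oX$ almost surely. So
for almost every $\beta$ under the law of $\oX$, the conditional law of $\nu$ given
$\oX=\beta$ is a fixed point in $\cS_\beta$. Hence $\oX\in\cR$ a.s., and this conditional
law is $\nu_\beta$ by (i).

\medskip\noindent
\emph{Closedness and continuity.} Let $\beta\le\beta'$ be in $\cR$. Take $X$ with law
$\nu_\beta$ and $X'=(\beta'/\beta)X$. By Proposition \ref{prop:stable},
$\sum_{i=1}^L(X^n_i-X'^{\,n}_i)\le2$ a.s. Letting $n\to\infty$ and using (i), we obtain
the stochastic domination
\begin{equation}\label{dom}
\big(\oX_L\mbox{ under }\nu_\beta\big)\ \le_{\rm st}\
\big(\oX_L+2/L\mbox{ under }\nu_{\beta'}\big).
\end{equation}
Let $\beta_j\in\cR$ converge monotonically to $\beta\in(\alpha_c,\infty)$, and let $\nu$
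be a limit point of the tight sequence $(\nu_{\beta_j})$. If $\beta_j$ increases,
\eqref{dom} gives $\oX\ge\beta$ a.s.\ under $\nu$, while $\nu[X_1]\le\beta$ by Fatou's
lemma. If $\beta_j$ decreases, \eqref{dom} gives $\oX\le\beta$ a.s.\ under $\nu$. With
$L=1$ it also gives uniform integrability, so that $\nu[X_1]=\beta$. In both cases
$\nu\in\cS_\beta$, and $\nu$ is a fixed point by Lemma \ref{lem:cont}. Thus $\beta\in\cR$
and $\nu=\nu_\beta$.

\medskip\noindent
\emph{A bound on waiting times.} To find points of $\cR$ we use Ces\`aro averages, as in
\cite{mp03}. Take the input $A_i=\alpha i$ with $\alpha>\alpha_c$, and let $\mu$ be the
law of its spacings. Let $\tau_t$ be the mean of the waiting time $B_i-A_i$ at station $t$.

At any station, $R_i:=\sum_{p=1}^k(V_i(p)-B_{i-p+1})$ is stationary, and lies in $[0,k]$
by \eqref{order}. Its increments are $R_i-R_{i-1}=S_i-(D_{i-1}-B_{i-k})$. Hence
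$\Exp(D_{i+k-1}-B_i)=m$. Set $\widehat A^n_i:=A^n_{i+n(k-1)}$. Then
$(\widehat A^n_i-\alpha i)_i$ is stationary and nonnegative, and
\[
\Exp\widehat A^n_0=\sum_{t=1}^n(m+\tau_t).
\]
At each station we have the two bounds
\[
D_{i+k-1}\le Z_i+2,\qquad
D_{i+k-1}\le\max_{j\le i}C_j\le\sup_{j\le i}\Big\{A_j+\sum_{l=j}^iS_l\Big\}.
\]
The first follows from \eqref{order} and \eqref{single}. The last inequality follows by
induction from \eqref{queue} for truncated inputs, and then in the limit. Let
$\phi(\lambda):=\Exp e^{\lambda S}$ for $\lambda>0$. Bounding each supremum of
exponentials by their sum, we get $\Exp e^{\lambda\widehat A^n_0}\le K(\lambda,\alpha)^n$,
where
\[
K(\lambda,\alpha):=\min\Big\{e^{2\lambda}\sum_{r\ge0}\big(e^{-\lambda\alpha}
\phi(\lambda/k)\big)^r,\ \ \phi(\lambda)\sum_{r\ge0}\big(e^{-\lambda\alpha}
\phi(\lambda)\big)^r\Big\}.
\]
By Jensen's inequality,
\begin{equation}\label{wait}
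\frac1n\sum_{t=1}^n\tau_t\le\tau(\alpha):=\inf_{\lambda>0}
\frac{\log K(\lambda,\alpha)}\lambda-m.
\end{equation}
The first series converges for small $\lambda$, so $\tau(\alpha)<\infty$. The second
expression shows that $\tau(\alpha)\to0$ as $\alpha\to\infty$, because
$\lambda^{-1}\log\phi(\lambda)\to m$ as $\lambda\to0$.

\medskip\noindent
\emph{The infimum of $\cR$.} Let $\nu$ be a limit point of
$n^{-1}\sum_{t=0}^{n-1}\mu T^t$. It is stationary, with $\nu[X_1]\le\alpha$. The variable
$W_i:=Z_i-A_i$ is a nonnegative lower semicontinuous function of $(X,S)$. By
\eqref{single} and \eqref{wait}, it is a.s.\ finite when $X$ has law $\nu$ and $S$ is an
independent service sequence. It satisfies
\[
W_i=(W_{i-1}+S_i/k-X_i)^+=W_{i-1}+S_i/k-X_i+I_i,
\]
with $I$ stationary and nonnegative. By the ergodic theorem, the averages of $I$ converge
to $\oX-\alpha_c$. So $\oX\ge\alpha_c$ a.s., and all $I_i$ vanish a.s.\ on
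$\{\oX=\alpha_c\}$. On this event the sums $\sum_{i=1}^L(S_i/k-X_i)=W_L-W_0$ are tight.
The central limit theorem for $S$, applied conditionally on $X$, shows that the event must
be null. Hence $\nu\in\cS$, and $\nu$ is a fixed point by Lemma \ref{lem:cont}. Since
$\oX\in\cR$ a.s.\ and $\nu[\oX]\le\alpha$, the set $\cR$ meets $(\alpha_c,\alpha]$. As
$\alpha$ was arbitrary, $\inf\cR=\alpha_c$.

\medskip\noindent
\emph{The supremum of $\cR$.} Suppose that $\beta:=\sup\cR$ is finite, so that
$\beta\in\cR$. For $\alpha>\beta$, the fixed point $\nu$ just constructed satisfies
$\oX\ge\beta$ a.s.\ by \eqref{below}, and so equals $\nu_\beta$. The waiting time is an
increasing limit of continuous functions of $(X,S)$. By \eqref{wait}, its mean under
$\nu_\beta$ is at most $\tau(\alpha)$. Letting $\alpha\to\infty$, we find that nobody ever
waits in the tandem with input $\nu_\beta$.

Given the input, the successive departure times of $k+1$ chosen customers are then
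independent random walks with step law $F$. The density of $F*F$ is bounded below on some
interval, so that of $F^{*2n}$ is positive on an interval whose length tends to infinity.
Take $\delta>0$ with $F((\delta,1])>0$. With positive probability, the $k+1$ customers
reach some station within a time $\delta$ of each other, and all have services longer than
$\delta$ there. One of them must then wait, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(iii)]
The sequence $(\mu T^n)$ is tight; let $\nu$ be a limit point. By Lemma
\ref{lem:barrier}, $\alpha_-\le\oX\le\alpha_+$ a.s.\ under $\nu$. Moreover
\[
\alpha-\mu T^n[\oX_L\wedge\alpha_+]=\mu T^n\big[(\oX_L-\alpha_+)^+\big],
\]
so \eqref{above} gives $\nu[\oX]=\alpha$. In particular all limit points lie in $\cS$.
Corollary \ref{cor:memory} with $\mu'=\mu T$, together with Lemma \ref{lem:cont}, shows
that $\nu T=\nu$. By (ii), $\nu$ is a mixture of $\nu_{\alpha_-}$ and $\nu_{\alpha_+}$.
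The weights are determined by $\nu[\oX]=\alpha$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:basic}}\label{app:basic}
Suppose first that $A$ is truncated. The sequence $D$ is nondecreasing by definition, and
hence so is $B$. The $p$ customers $i-p+1,\dots,i$ finish no earlier than $B_{i-p+1}$,
and all customers $j\le i-p+1$ finish by $B_{i-p+1}+1$. This proves \eqref{order}.

No $k+1$ of the intervals $[B_l,C_l)$ have a common point $x$, since the one with the
largest index $l$ would satisfy $B_l\ge D_{l-1}>x$. The intervals with $j\le l\le i$ lie
in $[B_j,B_i+1]$. This proves \eqref{work}, and also $B_i\ge Z_i-1$ because $B_j\ge A_j$.

For the other half of \eqref{single}, let $j\le i$ be the last customer with $B_j=A_j$. We
may assume $j<i$. Set $\Sigma_l:=\sum_pV_l(p)$. For $j<l\le i$ we have $B_l=D_{l-1}$, so
$\Sigma_l=\Sigma_{l-1}+S_l$. Since $\Sigma_j\le k(A_j+1)$,
\[
kB_i=kD_{i-1}\le\Sigma_{i-1}\le k(A_j+1)+\sum_{l=j+1}^{i-1}S_l\le k(Z_i+1).
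\]

Now let $A_j=\alpha j+o(|j|)$ as $j\to-\infty$, with $\alpha>\alpha_c$. We have
$k^{-1}\sum_{l=j+1}^0S_l=-\alpha_cj+o(|j|)$. Therefore every $Z_i$ is finite, and
$Z_i=\alpha i+o(|i|)$ as $i\to-\infty$. The bounds for $A^{[l]}$ show that the increasing
limit $(B,C,D)$ is finite and satisfies \eqref{order}--\eqref{single}. The statement about
$B_i/i$ and $D_i/i$ follows, and in particular $C_j\to-\infty$ as $j\to-\infty$. Finally,
$V_i(p)$ is the supremum of $\min_{j\in P}C_j$ over the sets $P$ of $p$ indices at most
$i$. It thus commutes with increasing limits, and \eqref{queue} holds.\qed

\section{Proof of Lemma \ref{lem:cont}}\label{app:cont}
Let $\Prob_j$ and $\Exp_j$ refer to the input law $\mu_j$, and set
$D^{[l]}:=\cQ(A^{[l]},S)$. For large $l$, each $D^{[l]}_i-A_0$ is a continuous function of
finitely many spacings and services, and $D^{[l]}_i\to D_i$ a.s.\ under $\mu$. By
stationarity, it is therefore enough to prove that, for every $\eta>0$,
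\begin{equation}\label{local}
\lim_{l\to\infty}\limsup_{j\to\infty}\Prob_j\big(D_0-D^{[l]}_0>\eta\big)=0.
\end{equation}
Fix $\eps>0$, and write again $W_i=Z_i-A_i$.

\medskip\noindent
\emph{Step one: tightness of $W$.} For an integer $K\ge1$, set
$Y:=\sum_{i=1}^K(S_i/k-X_i)$ and $U_i:=(W_i-K)^+$. If $W_K>K$, then $W_K=W_0+Y$. Hence
\[
U_K-U_0\le Y\,\mathbf 1\{W_K>K\}\le K.
\]
By stationarity, $\Exp_j(U_K\wedge a-U_0\wedge a)=0$ for every $a>0$. Letting
$a\to\infty$, Fatou's lemma gives $\Exp_j[Y\mathbf 1\{W_K>K\}]\ge0$. For $\delta>0$ it
follows that
\[
\Prob_j(W_K>K)\le\Prob_j(Y\ge-\delta K)+\frac{\Exp_jY^+}{\delta K}.
\]
Under $\mu$, we have $Y/K\to\alpha_c-\oX<0$ a.s., and $Y^+/K\le1$. We can thus choose
$\delta$, and then $K$, so that the right side is less than $\eps$ under $\mu$. The event
$\{Y\ge-\delta K\}$ is closed and $Y^+$ is bounded and continuous. Therefore
$\Prob_j(W_0>K)\le\eps$ for large $j$.

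\medskip\noindent
\emph{Step two: blocks that erase the past.} Let $s<m$ be the smallest point of the
support of $F$, and let $N$ be a positive multiple of $k$. Call the block $(i,i+N]$
\emph{ready} if
\[
W_i\le K\qquad\mbox{and}\qquad A_{i+N-k+1}-A_i>K+2+sN/k.
\]
Call it \emph{successful} if, in addition, all its services lie in $[s,s+\eta/N]$. We
claim that a successful block contained in $(-l,0]$ forces $D_0-D_0^{[l]}\le\eta$.

The list $V_h$ is a nondecreasing function of $V_{h-1}$ and $S_h$. Raising the entries of
$V_{h-1}$ by $x\ge0$ and $S_h$ by $x'\ge0$ raises the entries of $V_h$ by at most $x+x'$.
For a ready block, \eqref{order} and \eqref{single} bound the entries of $V_i$ by
$a:=A_i+K+2$, in the full system and hence also in the truncated one.

Run the block with all services equal to $s$, once from the list $(-\infty,\dots,-\infty)$
and once from $(a,\dots,a)$. In both runs customers finish in order, so that
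$C_h=(A_h\vee C_{h-k})+s$. The completion times $C^-_h$ and $C^+_h$ of the two runs thus
satisfy
\[
C^+_h=C^-_h\vee\big(a+s\lceil(h-i)/k\rceil\big).
\]
By readiness, they agree for the last $k$ customers of the block. So both runs end with
the same list $V^*$. If the block is successful, the full and truncated systems both have
their list $V_{i+N}$ between $V^*$ and $V^*+\eta$. The difference between their lists
remains at most $\eta$ afterwards, which proves the claim.

\medskip\noindent
\emph{Step three: conclusion.} Since $s/k<\alpha_c$, we can fix $N$ so that the second
condition of readiness fails with probability less than $\eps$ under $\mu$. Its failure is
a closed event, so the same is true under $\mu_j$ for large $j$. Take $l=qN$, and cut
$(-l,0]$ into $q$ blocks. By Markov's inequality, at least half of them are ready, except
on an event of probability at most $4\eps$.

Readiness of a block depends only on the arrivals and on earlier services. Given these, a
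ready block is successful with probability $\rho:=F([s,s+\eta/N])^N>0$. Hence, for large
$j$,
\[
\Prob_j\big(D_0-D_0^{[qN]}>\eta\big)\le4\eps+(1-\rho)^{q/2}.
\]
The left side of \eqref{local} is monotone in $l$. Letting $q\to\infty$ and then
$\eps\to0$ proves \eqref{local}.\qed

\end{document}
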